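\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The dynamic thin obstacle problem]{Regularity at almost every time, in every dimension, for the dynamic thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Obstacle problem; dynamic boundary condition; free boundary; Sard theorem}

\begin{abstract}
We study time-monotone solutions of the thin obstacle problem for the heat equation with a dynamic boundary condition. This is a Stefan problem on the boundary, with the critical scaling of $\partial_t+\sqrt{-\Delta}$. For every smooth obstacle and in every dimension, we prove that the set of times at which the free boundary is singular has dimension zero. We also show that the whole free boundary is a $C^{1,\alpha}$ hypersurface in space-time, and we find the order of detachment at its regular points. The proof uses no monotonicity formula and no stratification. Near singular points we approximate the free boundary, to any order, by piecewise polynomials with few pieces, and then we apply a quantitative Sard theorem.
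\end{abstract}

\maketitle

\section{Introduction and results}

Melting fronts develop singularities, and a basic problem is to decide how often this happens. For the Stefan problem in $\R^3$, Figalli, Ros-Oton, and Serra \cite{FRS24} proved that the front is smooth at almost every time. This is the evolutionary counterpart of Schaeffer's conjecture \cite{Sch74,FRS20}. For the parabolic Signorini problem, Carducci, Colombo, and Torres-Latorre \cite{CCT26} recently obtained regularity at almost every time up to dimension four. Both proofs rely on frequency formulas and on a stratification of the singular set.

Much less is known when the scaling is \emph{critical}, so that space and time have the same weight. The classical example is the thin obstacle problem with a dynamic boundary condition \cite{DL76,AC10,ERV17,ACM19}. Set
\[\Q_r:=B_r\times(-r,r)\subset\R^n\times\R,\qquad \Q_r^+:=B_r\times(0,r)\times(-r,r),\]
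with coordinates $(x,t)$ and $(x,y,t)$, and identify $\Q_r$ with the face $\{y=0\}$ of $\Q_r^+$. Given an obstacle $\varphi\in C^\infty(B_1)$, the problem is
\begin{equation}\label{pb}
\begin{aligned}
\partial_tU-\Delta U&=0&&\text{in }\Q_1^+,\\
\min\{\partial_tU-\partial_yU,\ U-\varphi\}&=0&&\text{on }\Q_1,\\
\partial_tU&>0&&\text{in }\Q_1^+.
\end{aligned}
\end{equation}
Any positive constants in front of the two time derivatives can be scaled out. Solutions are continuous up to $\{y=0\}$. The boundary condition means that $U\ge\varphi$ on $\Q_1$, and that the distribution
\[\mu:=\lim_{y\downarrow0}\,(\partial_tU-\partial_yU)\]
is nonnegative and vanishes in $\{U>\varphi\}$. The \emph{free boundary} is the boundary of $\{U>\varphi\}$ in $\Q_1$.

Problem \eqref{pb} is the integrated form of the one-phase Stefan problem on the boundary. There, a temperature $\theta>0$ solves the heat equation in $\{y>0\}$, and the enthalpy $H$ of the boundary satisfies $\partial_tH=\partial_y\theta$ and $\theta=H_+$. One takes $U=\psi+\int\theta\,dt$, where $\Delta\psi$ is the initial temperature, $\partial_y\psi|_{y=0}$ is the initial enthalpy, and $\varphi=\psi|_{y=0}$.

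For the dynamic problem, Athanasopoulos, Caffarelli, and Milakis \cite{ACM19} proved the continuity of $(\partial_tU)_+$ and left the free boundary for future work. The first result on a free boundary with critical scaling is due to Figalli, Ros-Oton, and Serra \cite{FRS23}. They treat the obstacle problem for $\partial_t+\sqrt{-\Delta}$, which corresponds to replacing the heat equation in \eqref{pb} by Laplace's equation. They prove that solutions are $C^{3/2}$ and that the free boundary is $C^{1,\alpha}$ near regular points, but they give no bound on the set of remaining points. For \eqref{pb} itself, we know of no earlier regularity theorem for the free boundary.

\subsection{Main result}

Following the dichotomy in \cite{FRS23}, we call a free boundary point $z_\circ=(x_\circ,t_\circ)$ \emph{singular} if
\[\sup_{\Q_r(z_\circ)}(U-\varphi)\le C_\eps r^{2-\eps}\qquad\text{for all }\eps>0\text{ and all small }r,\]
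and \emph{regular} otherwise. We denote by $\Sigma$ the set of singular points.

\begin{thm}[Singular times have dimension zero]\label{main}
Let $n\ge1$, $\varphi\in C^\infty(B_1)$, and let $U$ be any solution of \eqref{pb}. Let $\mathcal K\subset\Q_1$ be compact. Then, for every $\eps>0$ and $h\in(0,1)$, the compact set
\[\big\{t\,:\,(x,t)\in\Sigma\cap\mathcal K\text{ for some }x\big\}\]
can be covered by $Ch^{-\eps}$ intervals of length $h$, with $C$ independent of $h$.

In particular, for all $t$ outside a set of Hausdorff dimension zero, the boundary of $\{U(\cdot,0,t)>\varphi\}$ in $B_1$ is locally a $C^{1,\alpha}$ hypersurface.
\end{thm}

The theorem has no restriction on the dimension and no genericity assumption on the data.

\subsection{Regularity of the free boundary}

The first step is a description of the free boundary at all of its points.

\begin{thm}[The free boundary in space-time]\label{fb}
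Let $U$ be as in Theorem \ref{main}, and let $z_\circ$ be a free boundary point. Then, near $z_\circ$,
\[\{U>\varphi\}\cap\Q_1=\{t>\Gamma(x)\},\]
where $\Gamma$ is semiconcave and of class $C^{1,\alpha}$ for some $\alpha>0$. Set
\[\gamma(z_\circ):=1-\frac1\pi\arctan|\nabla\Gamma(x_\circ)|\in\big(\tfrac12,1\big].\]
Then:
\begin{itemize}
\item[(i)] If $\nabla\Gamma(x_\circ)\ne0$, the point is regular. For every $\eps>0$ and all small $r$,
\[c_\eps r^{1+\gamma(z_\circ)+\eps}\le\sup_{\Q_r(z_\circ)}(U-\varphi)\le C_\eps r^{1+\gamma(z_\circ)-\eps}.\]
\item[(ii)] If $\nabla\Gamma(x_\circ)=0$, the point is singular, and $|\Gamma(x)-\Gamma(x_\circ)|\le C|x-x_\circ|^2$.
\end{itemize}
\end{thm}

The exponent $\gamma$ is that of the traveling waves in \cite{CF13,FRS23}, with speed $1/|\nabla\Gamma|$. A free boundary that is a $C^{1,\alpha}$ graph in time, singular points included, was first found in the supercritical problem by Ros-Oton and Torres-Latorre \cite{RT24}.

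\subsection{Regularity of solutions}

We also obtain the following.

\begin{thm}[Regularity in space and time]\label{sol}
Let $U$ be as in Theorem \ref{main}. Near any free boundary point $z_\circ$, the trace of $U$ on $\Q_1$ is $C^{1,\beta}_{x,t}$ for every $\beta<\gamma(z_\circ)$. In particular, it is $C^{3/2}_{x,t}$ there.
\end{thm}

\subsection{On the proof}

By Theorem \ref{fb}, the singular times are the critical values of $\Gamma$. Sard's theorem would require $\Gamma\in C^n$, which we do not expect: formally, a singular point with $\Gamma\approx-|x|^2$ produces a correction of order $|x|^3$. This differs from the cubic points in \cite{CCT26}, where polynomial expansions of every order allow the classical Sard theorem to be applied.

We use instead Yomdin's principle \cite{Yom83,YC04} that Sard's theorem only requires good approximation by semialgebraic functions of low complexity. Two new facts make it applicable.
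\begin{itemize}
\item In a parabolic cylinder of radius $r$ around a singular point, the solution is the fixed point of an explicit map, built from integrals and positive parts. Each iteration gains a factor $r^{1/2}$.
\item These operations preserve the class of functions that can be approximated, with error $r^k$, by piecewise polynomials with $r^{-\eps}$ pieces, for all $k$ and $\eps$.
\end{itemize}
The second fact is an approximate and elementary analogue of the stability under integration of constructible functions \cite{CM11}.

\begin{rem}[The quasi-stationary problem]
We do not prove Theorem \ref{main} for the operator $\partial_t+\sqrt{-\Delta}$ of \cite{FRS23}. For that operator, distant parts of the free boundary interact instantaneously, and the remainders in \eqref{smooth} below need not be smooth in time. Any positive heat capacity in the bulk removes this difficulty.
\end{rem}

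\subsection{Organization of the paper}

Section \ref{s2} contains the local semiconvexity estimates. In Section \ref{s3} we prove a boundary Harnack inequality, which gives $\Gamma\in C^{1,\alpha}$. Sections \ref{s4} and \ref{s5} complete the proofs of Theorems \ref{fb} and \ref{sol}. Section \ref{s6} develops the approximation theory and involves no PDE. Theorem \ref{main} is proved in Section \ref{s7}.

\section{Semiconvexity and first consequences}\label{s2}

We write
\[V:=U-\varphi(x),\qquad v:=V|_{y=0},\qquad W:=\partial_tV,\]
so that $\partial_tV-\Delta V=f(x):=\Delta\varphi$. Translations by $\zeta=(\xi,\tau)\in\R^n\times\R$ act only on $(x,t)$, and $e_t:=(0,1)$.

In Sections \ref{s2}--\ref{s4} we work near a fixed free boundary point, which we place at the origin. The neighborhood may shrink finitely many times, and constants may depend on $U$ and $\varphi$. Since $W$ is positive and caloric, Hopf's lemma gives
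\begin{equation}\label{hopf}
W\ge cy.
\end{equation}

\subsection{The equation for the trace}

The caloric Poisson kernel is $P_y(x,t)=y\,e^{-y^2/4t}K(x,t)$, where
\[K(x,t):=(4\pi)^{-\frac{n+1}2}\,t^{-\frac{n+3}2}\,e^{-|x|^2/4t}\,\mathbf 1_{\{t>0\}}.\]
We will use the bounds
\begin{equation}\label{ker}
P_y(x,t)\le\frac{Cy}{(|x|+y+\sqrt t)^{n+3}},\qquad\int_0^\infty|D_x^jK(x,t)|\,dt\le\frac{C}{|x|^{n+1+j}}.
\end{equation}
The Dirichlet-to-Neumann map is $\M=(\partial_t-\Delta_x)^{1/2}$, that is,
\[\M u(z)=-\partial_y(P_y*u)(z)\big|_{y=0}=\text{p.v.}\int\big(u(z)-u(z-\zeta)\big)K(\zeta)\,d\zeta.\]

Let $\chi(x,t)$ be a cutoff. In the interior of $\{\chi=1\}$, the function $V-P_y*(\chi v)$ vanishes on $\{y=0\}$, so it is smooth up to the boundary. Hence, in that set,
\begin{equation}\label{trace}
\mu=(\partial_t+\M)(\chi v)+g_\chi,\qquad g_\chi:=-\partial_y\big(V-P_y*(\chi v)\big)\big|_{y=0}\in C^\infty.
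\end{equation}
Note that $(\partial_t-\partial_y)P_y*u=P_y*(\partial_t+\M)u$. Applying this to the same decomposition, and passing to a smaller cutoff $\chi$, we get near the origin
\begin{equation}\label{poisson}
(\partial_t-\partial_y)V=P_y*(\chi\mu)+E,
\end{equation}
where $E$ is smooth up to $\{y=0\}$ and vanishes there.

\subsection{A barrier}

We say that a continuous function $\Psi$ is a \emph{subsolution with error $a$} if:
\begin{itemize}
\item $\partial_t\Psi-\Delta\Psi$ is smooth up to $\{y=0\}$ and bounded in absolute value by $a$;
\item $(\partial_t-\partial_y)\Psi\le0$ on $\{y=0\}\cap\{\Psi>0\}$, in the sense of distributions.
\end{itemize}
The differences $V(\cdot+\zeta)-V(\cdot+\zeta')$ and $2V-V(\cdot+\zeta)-V(\cdot+\zeta')$ are subsolutions. Indeed, at boundary points where they are positive, the first term is positive, so it satisfies the boundary equation.

The mollifications of $\Psi$ in $(x,t)$ are smooth up to $\{y=0\}$. They satisfy the boundary inequality classically on compact subsets of $\{\Psi>0\}$. Thus the maximum principle applies to any barrier $b$ such that $\partial_tb-\Delta b>a$ for $y>0$, $b\ge0$ on $\{y=0\}$, and $(\partial_t-\partial_y)b>0$ on $\{y=0\}\cap\{\Psi>0\}$. Namely, $\Psi\le b$ in a cylinder as soon as this holds on the part of its parabolic boundary lying off $\{y=0\}$.

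The next lemma is a variant of the barrier arguments in \cite{Caf77,ACS08}. We fix $\delta:=\frac1{200(n+2)}$.

\begin{lem}\label{barrier}
Let $R\le1$ and $\mathcal B:=\overline{B_R}(x_\circ)\times[0,\delta R]\times[t_\circ-R,t_\circ]$. Let $\Psi$ be a subsolution with error $a$ near $\mathcal B$. Assume $\Psi\le M$ in $\mathcal B$, with $M>0$ and $aR^2\le M$. Then
\[\Psi(x_\circ,y,t_\circ)\le\Big(\sup_{\mathcal B\cap\{y=\delta R\}}\Psi+6\delta M\Big)_+\qquad\text{for }0\le y\le\delta R.\]
\end{lem}

\begin{proof}
Let $m$ be the right hand side, and
\[b:=\frac{|x-x_\circ|^2}{R^2}+\frac{t_\circ-t}R-\frac{2y}R-(n+2)\frac{y^2}{R^2}.\]
Then $\partial_tb-\Delta b\ge3/R^2$. On $\{y=0\}$ we have $b\ge0$ and $(\partial_t-\partial_y)b=1/R$. Also, $b\ge-3\delta$ in $\mathcal B$, and $b\ge\frac12$ where $|x-x_\circ|=R$ or $t=t_\circ-R$. Hence $\Psi\le m+2Mb$ in $\mathcal B$. Since $b(x_\circ,y,t_\circ)\le0$, the lemma follows.
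\end{proof}

\begin{lem}\label{bounded}
Let $R\le1$, and let $\Psi$ be a bounded subsolution with error $a$ in $\Q_R^+$. If $\Psi\le A(R/y)^4$ and $aR^2\le A$, then $\Psi\le C_nA$ in $\Q_{R/2}^+$.
\end{lem}

\begin{proof}
Let $m_j:=A+\sup\Psi_+$, with the supremum taken over $\Q^+_{(1-2^{-j})R}$. Lemma \ref{barrier} with radius $2^{-j-2}R$ gives $m_j\le C16^jA+6\delta m_{j+1}$. Since $6\delta\le\frac1{32}$ and $(m_j)$ is bounded, iterating gives $m_1\le CA$.
\end{proof}

\subsection{Semiconvexity}

We deduce an interior semiconvexity estimate, of the kind anticipated in \cite{ACM19}.

\begin{prop}\label{semi}
Near the origin, $|\nabla_{x,t}V|\le C$ and $D^2_{x,t}V\ge-C$. Moreover, there is $L\ge1$ such that, for all small $\xi\in\R^n$ and $\zeta\in\R^{n+1}$,
\begin{equation}\label{cone}
V\big(\cdot+(\xi,L|\xi|)\big)\ge V,\qquad V\big(\cdot+\zeta+L|\zeta|^2e_t\big)+V\big(\cdot-\zeta+L|\zeta|^2e_t\big)\ge2V.
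\end{equation}
\end{prop}

\begin{proof}
The quotients $(V-V(\cdot+\zeta))/|\zeta|$ and $(2V-V(\cdot+\zeta)-V(\cdot-\zeta))/|\zeta|^2$ are subsolutions with bounded error. By interior estimates they are at most $Cy^{-4}$. So Lemma \ref{bounded} gives the first two bounds.

Now consider
\[\frac{V-V(\cdot+(\xi,L|\xi|))}{|\xi|}\qquad\text{and}\qquad\frac{2V-V(\cdot+\zeta+L|\zeta|^2e_t)-V(\cdot-\zeta+L|\zeta|^2e_t)}{|\zeta|^2}.\]
By the first part and \eqref{hopf}, they are at most $M-cLy$. The constant $M$ and their errors as subsolutions do not depend on $L$. Lemma \ref{barrier}, with a fixed small $R$, shows that both are nonpositive when $L$ is large.
\end{proof}

In particular,
\begin{equation}\label{Wt}
|\nabla_xV|\le LW,\qquad\partial_tW\ge-2LW.
\end{equation}
The first inequality in \eqref{cone} shows that $\{v>0\}=\{t>\Gamma(x)\}$, with $\Gamma$ Lipschitz. Apply the second one with the two points on the left equal to $(x\pm\xi,\Gamma(x\pm\xi))$. This gives $2\Gamma(x)\ge\Gamma(x+\xi)+\Gamma(x-\xi)-C|\xi|^2$, so $\Gamma$ is semiconcave.

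\begin{lem}\label{nu}
The distribution $\mu$ is a bounded function. Let $\nu_\zeta:=-\partial_\zeta\mu$ and $\nu:=-\partial_t\mu$. If $\partial_\zeta V\ge0$ in $\Q_R^+(z_\circ)$, then $\nu_\zeta\ge0$ in $\Q_R(z_\circ)$.
\end{lem}

\begin{proof}
We have $\partial_{yy}V=\partial_tV-\Delta_xV-f\le C$, while $\partial_yV\le C$ by \eqref{poisson}. Thus $H:=\lim_{y\downarrow0}\partial_yV$ exists everywhere and is bounded. So $\mu=\partial_tv-H$ is bounded, and $\mu=-H$ a.e.\ in $\{v=0\}$.

Let $s>0$ be small. If $v(z+s\zeta)>0$, then $\mu(z+s\zeta)=0$. Otherwise $v(z+s\zeta)=v(z)=0$, and then $H(z+s\zeta)\ge H(z)$. In both cases $\mu(z+s\zeta)\le\mu(z)$, for a.e.\ $z$.
\end{proof}

Hence $\nu$ is a nonnegative measure, and $|\partial_\zeta V|\le aW$ in $\Q_R^+(z_\circ)$ implies $|\nu_\zeta|\le a\nu$ in $\Q_R(z_\circ)$. Differentiating \eqref{poisson}, we also find
\begin{equation}\label{flux}
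(\partial_y-\partial_t)\partial_\zeta V=P_y*(\chi\nu_\zeta)+O(|\zeta|y).
\end{equation}

\section{A boundary Harnack inequality}\label{s3}

Although $W$ is caloric, it satisfies a Harnack inequality in boxes with equal sides in space and time.

\begin{lem}\label{harnack}
Near the origin, $|\nabla_{x,y,t}W|\le CW/y$. Moreover, for $0<y'\le y$,
\[c\,\frac{y'}y\,W(x,y,t)\le W(x,y',t)\le CW(x,y,t).\]
\end{lem}

\begin{proof}
By \eqref{Wt}, \eqref{flux} with $\zeta=e_t$, and \eqref{hopf},
\[-CW\le\partial_tW=\Delta W\le\partial_yW+CW.\]
So, at each fixed time, $W$ is a positive solution of a linear elliptic equation with principal part $\Delta$ and bounded coefficients. The elliptic Harnack and gradient estimates give $|\nabla_{x,y}W|\le CW/y$, and then $|\partial_tW|\le CW/y$. The upper bound follows from $\partial_yW\ge-CW$. For the lower bound, Hopf's lemma gives $W(x,y',t)\ge c\frac{y'}yW(x,y,t-y^2)$, and we use the bound on $\partial_tW$.
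\end{proof}

Given $z_\circ$, write $W_R:=W(x_\circ,R,t_\circ)$. Then $W\le CW_R$ in $\Q_{2R}^+(z_\circ)$, and $W\ge c\,(y/R)W_R$ there. Also,
\begin{equation}\label{WR}
c\le W_\rho/\rho\le CW_R/R\qquad\text{for }\rho\ge R.
\end{equation}

The next result is our boundary Harnack inequality. Its last step follows the scheme of De Silva and Savin \cite{DS20}. The new point is the estimate in time in Step 1, which replaces the interior cone condition of \cite{FRS23}. That condition is not available at singular points.

\begin{prop}\label{bh}
There is $\alpha>0$ such that, for all $z_\circ$ near the origin, $e\in\mathbb S^{n-1}$, and small $R$,
\[\operatorname*{osc}_{\Q_R^+(z_\circ)}\frac{\partial_eV}W\le CR^\alpha.\]
\end{prop}

\begin{proof}
Let $R_j:=\lambda^jR_0$ and $\omega_j:=2L\lambda^{j\alpha}$. We will choose first $\lambda\le\frac18$, and then $R_0\le\lambda$ and $\alpha\le\frac12$, with $\lambda^\alpha\ge\frac12$. We show by induction that the oscillation in $\Q^+_{R_j}(z_\circ)$ is at most $\omega_j$. The case $j=0$ is \eqref{Wt}.

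Assume the claim up to $j$, and write $R=R_j$, $\omega=\omega_j$. Since $\omega\ge R^{1/2}$ and $W_R\ge cR$,
\begin{equation}\label{err}
R^2\le CR^{1/2}\,\omega W_R.
\end{equation}
Let $m$ be the infimum of $\partial_eV/W$ in $\Q_R^+(z_\circ)$. The functions $\partial_eV-mW$ and $(m+\omega)W-\partial_eV$ are nonnegative there, and their sum is $\omega W$. Let $\Psi=\partial_\zeta V$ be one of the two that satisfies $\Psi\ge\frac12\omega W$ at $(x_\circ,R/2,t_\circ)$. By the induction hypothesis and Lemma \ref{nu},
\begin{equation}\label{nuz}
|\nu_\zeta|\le3\omega(\rho/R)^{1/2}\,\nu\qquad\text{in }\Q_\rho(z_\circ)\cap\operatorname{supp}\chi,\quad\text{for all }\rho\ge R.
\end{equation}

\medskip\noindent- \emph{Step 1.} We claim that $|\partial_t\Psi(x_\circ,R/2,t)|\le C\omega W_R/R$ for $|t-t_\circ|\le R/2$.

For $\rho=2^iR$, $i\ge0$, let $\mathcal C_\rho:=B_\rho(x_\circ)\times(t-\rho^2,t]$. Using \eqref{flux} with $\zeta=e_t$, Lemma \ref{harnack}, and \eqref{WR}, we get
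\[(\chi\nu)(\mathcal C_\rho)\le C\rho^{n+2}\big(P_\rho*(\chi\nu)\big)(x_\circ,t+\rho^2)\le C\rho^{n+1}W_\rho\le C\rho^{n+2}\,W_R/R.\]
When $\rho$ is not small, the final bound holds because $\chi\nu$ has finite mass. By \eqref{ker}, the kernel $P_{R/2}((x_\circ,t)-\cdot)$ is at most $CR\rho^{-n-3}$ on $\mathcal C_\rho\setminus\mathcal C_{\rho/2}$, and at most $CR^{-n-2}$ on $\mathcal C_R$. Together with \eqref{nuz}, this yields
\[\big|P_{R/2}*(\chi\nu_\zeta)\big|(x_\circ,t)\le C\sum_{\rho=2^iR}\omega\Big(\frac\rho R\Big)^{1/2}\frac R\rho\,\frac{W_R}R\le C\omega\frac{W_R}R.\]
Interior estimates and \eqref{err} give $|\partial_y\Psi(x_\circ,R/2,t)|\le C\omega W_R/R$. The claim now follows from \eqref{flux}.

\medskip\noindent- \emph{Step 2.} By Step 1, we can fix $\lambda$ so that $\Psi(x_\circ,R/2,t)\ge c\,\omega W_R$ for $|t-t_\circ|\le4\lambda R$. We apply the parabolic Harnack inequality with time lag $R^2\le\lambda R$, and we absorb the error using \eqref{err}. For $R_0$ small, this gives
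\[\Psi\ge c_1\omega W_R\qquad\text{in }\Q^+_{2\lambda R}(z_\circ)\cap\{\delta\lambda R\le y\le\lambda R\}.\]

For $\theta>0$ small, let $\Psi':=\theta\omega W-\Psi$. Then $\Psi'\le M:=C\theta\omega W_R$ in $\Q_R^+(z_\circ)$, and $\Psi'\le-7\delta M$ in the set above. Now $\Psi'=-\partial_{\zeta'}V$ for some bounded $\zeta'$. We apply Lemma \ref{barrier}, with radius $\lambda R$, to the quotients $(V-V(\cdot+s\zeta'))/s$, and we let $s\downarrow0$. The condition on the error holds by \eqref{err} if $R_0$ is small. We obtain $\Psi\ge\theta\omega W$ in $\Q_{\lambda R}^+(z_\circ)$.

Thus the oscillation in $\Q^+_{\lambda R}(z_\circ)$ is at most $(1-\theta)\omega$. Since $\lambda$ and $\theta$ do not depend on $\alpha$, we conclude by taking $\lambda^\alpha\ge1-\theta$.
\end{proof}

Let $z_\circ$ be a free boundary point, and let $-p$ be the limit of $\nabla_xV/W$ at $z_\circ$. In $\Q_R^+(z_\circ)$, the function $V$ is nondecreasing in all the directions $(\xi,\,p\cdot\xi+CR^\alpha|\xi|)$. Hence
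\[|\Gamma(x_\circ+\xi)-\Gamma(x_\circ)-p\cdot\xi|\le C|\xi|^{1+\alpha},\]
uniformly in $z_\circ$. This proves that $\Gamma\in C^{1,\alpha}$.

\section{Growth and regularity of solutions}\label{s4}

\begin{lem}\label{growth}
Let $\gamma:=\gamma(0)$.
\begin{itemize}
\item[(a)] If $\beta<\gamma$, then $W\le CR^\beta$ in $\Q_R^+(z_1)$, for all small $R$ and all free boundary points $z_1$ close enough to the origin.
\item[(b)] If $\gamma<1$ and $\beta>\gamma$, then $\sup_{\Q_R}v\ge cR^{1+\beta}$ for all small $R$.
\end{itemize}
\end{lem}

\begin{proof}
We center at $z_1$ and divide $(x,y,t)$ by $R$. The heat operator becomes $R\partial_t-\Delta$, and the boundary operator is unchanged. Let $p:=\nabla\Gamma(0)$. Set $\ell:=t$ if $p=0$, and $\ell:=(t-p\cdot x)/|p|$ otherwise. In the unit cylinder, the free boundary lies in $\{|\ell|\le\kappa\}$. Here $\kappa$ is as small as we wish, provided that $R$ and $|z_1|$ are small. All comparisons below are made with the quotients $(V(\cdot+se_t)-V)/s$, and then we let $s\downarrow0$.

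For $p\ne0$, write $\ell+iy=\varrho e^{i\theta}$ and
\[B_{a,b}(\ell,y):=\varrho^a\sin\big(b(\pi-\theta)\big),\qquad a,b\in(0,1).\]
On bounded sets we have $B_{a,b}\ge cy$ and $|\partial_tB_{a,b}|\le CB_{a,b}/\varrho$. Also $\Delta B_{a,b}=(a^2-b^2)B_{a,b}/\varrho^2$. So, for small $R$, the function $(R\partial_t-\Delta)B_{a,b}$ has the sign of $b-a$. On $\{y=0,\ \ell>0\}$,
\[(\partial_t-\partial_y)B_{a,b}=\ell^{a-1}\Big(\frac a{|p|}\sin b\pi+b\cos b\pi\Big).\]
When $a$ is close to $b$, this is positive if $b<\gamma$ and negative if $b>\gamma$.

\medskip\noindent(a) If $p\ne0$, take $\beta<a<b<\gamma$ with $a$ close to $b$, and $B:=B_{a,b}(\ell+2\kappa,y)$. If $p=0$, take $a=1$ and $B:=y+2\phi(t)$. Here $\phi$ is smooth and nondecreasing, $0\le\phi\le(t+3\kappa)_+$, and $\phi'=1$ for $t\ge-2\kappa$.

In both cases $B\ge cy$, $(R\partial_t-\Delta)B\ge0$, and $(\partial_t-\partial_y)B\ge c$ on $\{y=0,\ \ell>-2\kappa\}$. For $A$ large, the function
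\[AB+|x|^2+t^2-(n+2)y^2\]
is therefore a barrier in $B_1\times(0,1)\times(-1,\frac12)$. It is at least $1$ where $|x|=1$, $y=1$, or $t=-1$. Hence, if $\kappa\le\lambda$,
\[\sup_{\Q_\lambda^+}W\le C\lambda^a\sup_{\Q_1^+}W.\]
We fix $\lambda$ with $C\lambda^a\le\lambda^\beta$ and iterate.

\medskip\noindent(b) Take $z_1=0$ and $\gamma<b<a<\min\{\beta,1\}$, with $a$ close to $b$. Let
\[\Phi:=B_{a,b}(\ell-2\kappa,y)-A(|x|^2+t^2)+A'(y+y^2),\]
where $A:=1+\sup_{\Q_1^+}B_{a,b}(\ell-2\kappa,y)$ and $A':=(n+2)A$. Consider the cylinder $B_1\times(0,\frac1{2A'})\times(-1,\frac12)$.

There $(R\partial_t-\Delta)\Phi<0$, and $\Phi\le0$ where $|x|=1$ or $t=-1$. On $\{y=0\}$, the set $\{\Phi>0\}$ lies in $\{v>0\}$, and on it $(\partial_t-\partial_y)\Phi<0$. On the top face, $W\ge cW_R$. By the maximum principle, $W\ge cW_R\Phi$ in the cylinder.

Evaluating at $(0,\lambda,0)$, with $\kappa\le\lambda$, gives $W_{\lambda R}\ge c\lambda^aW_R$. Fixing $\lambda$ small and iterating, we get $W_R\ge cR^\beta$. Finally, $\Phi(0,0,t)\ge c$ on a fixed interval of small positive times, if $\kappa$ is small. Integrating in $t$ gives $\sup_{\Q_R}v\ge cRW_R$.
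\end{proof}

\begin{lem}\label{holder}
If $0<\beta<\gamma(0)$, then $v\in C^{1,\beta}$ and $\mu\in C^\beta$ near the origin.
\end{lem}

\begin{proof}
Let $z=(x,t)$ with $d:=t-\Gamma(x)>0$. Then $\Q_{2R}(z)\subset\{v>0\}$ for $R=cd$. By Lemma \ref{growth} and \eqref{Wt}, $|\nabla_{x,t}V|\le Cd^\beta$ in $\Q^+_{4R}(z)$. Lemma \ref{harnack} and the interior estimates for $\nabla_xV$ then give $|D^2_{x,t}V|\le Cd^\beta/y$ in $\Q^+_{2R}(z)$.

Since $\mu=0$ in $\Q_{2R}(z)$, the second differences of $V$ are subsolutions with either sign. So Lemma \ref{bounded} yields $|D^2v(z)|\le Cd^{\beta-1}$. Together with $|Dv(z)|\le Cd^\beta$, this proves $v\in C^{1,\beta}$.

The operator $\M$ maps $C^{1,\beta}_c$ into $C^\beta$. To see this, compare two points at distance $\rho$ and split the integral at $|\xi|+\sqrt\tau=\rho$. In the inner part, use that $K$ is even in $\xi$. Each part contributes $C\rho^\beta$. Hence $\mu\in C^\beta$ by \eqref{trace}.
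\end{proof}

This proves Theorem \ref{sol}. It also proves Theorem \ref{fb}, except for the quadratic bound in (ii). In particular, $\Sigma$ is the relatively closed set of free boundary points where $\nabla\Gamma=0$.

\section{Singular points}\label{s5}

From now on, the origin is a singular point. By compactness, all constants and radii can be taken uniform as this point varies in a compact subset of $\Sigma$. By Lemma \ref{holder}, for each $\eps\in(0,\frac12]$ there is a neighborhood of the origin where
\begin{equation}\label{flat}
v\le C(t-\Gamma)_+^{2-\eps},\qquad\partial_tv\le C(t-\Gamma)_+^{1-\eps},\qquad\mu\le C(\Gamma-t)_+^{1-\eps}.
\end{equation}

Let $\rho_*$ be small, and let $\eta=\eta(x)\in C_c^\infty(B_{\rho_*})$, with $0\le\eta\le1$. Then $\eta v$ vanishes for $t\le-\rho_*$, and we extend it by zero to the past. Since $P_y$ only sees the past, \eqref{trace} holds with $\chi=\eta$. At points where $v=0$ it reads $\mu=g_\eta-K*(\eta v)$, and the integral converges by \eqref{flat}. At points where $v>0$ we have $K*(\eta v)=+\infty$. Therefore, in the interior of $\{\eta=1\}$,
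\begin{equation}\label{mu}
\mu=\big(g_\eta-K*(\eta v)\big)_+.
\end{equation}

\begin{lem}\label{decr}
If $\rho_*$ is small, then $\partial_tg_\eta\le-c<0$ for $|t|\le\rho_*$, with $c$ independent of $\eta$.
\end{lem}

\begin{proof}
Let $Z:=W-P_y*(\eta\,\partial_tv)$ in $\Q^+_{r_\circ}\cap\{t\le\rho_*\}$, with $r_\circ\gg\rho_*$ fixed. This function is bounded and caloric, with boundary values $(1-\eta)\partial_tv\ge0$ on $\{y=0\}$. On the rest of the parabolic boundary, \eqref{ker} gives $P_y*(\eta\,\partial_tv)\le C\rho_*^{n+1}y$. So $Z\ge\frac c2y$ there, by \eqref{hopf}, and hence $Z\ge\frac c2y$ everywhere. In the interior of $\{\eta=1\}$ we conclude that $\partial_tg_\eta=-\partial_yZ|_{y=0}\le-c/2$.
\end{proof}

Since $K*(\eta v)$ is nondecreasing in $t$ and $\mu$ vanishes on the free boundary, we deduce
\begin{equation}\label{nondeg}
\mu\ge c\,(\Gamma-t)_+.
\end{equation}

\begin{prop}\label{quad}
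Near the origin, $|\Gamma(x)|\le C|x|^2$ and $|\nabla\Gamma(x)|\le C|x|$.
\end{prop}

\begin{proof}
We may assume that $\alpha\le\frac12$ is irrational. Suppose that
\[|\Gamma|\le C|x|^\beta\qquad\text{and}\qquad|\nabla\Gamma|\le C|x|^{\beta-1}\]
for some $\beta\in[1+\alpha,2)$ with $\beta':=\beta+\frac\alpha2\ne2$. We prove the same bounds with exponent $\beta'':=\min\{\beta',2\}$. Starting from $\beta=1+\alpha$, the result then follows in finitely many steps. We use \eqref{flat} with $\eps=\alpha/4$, so that $\beta(1-\eps)\ge1+\frac\alpha2$.

For small dyadic $R$, let $\eta_R(x)=\eta_1(x/R)$, where $\eta_1=1$ in $B_1$ and $\eta_1=0$ outside $B_2$. Write $g_R:=g_{\eta_R}$. By \eqref{trace}, in $B_R$,
\[g_R=g_{2R}-T_R,\qquad T_R:=K*\big((\eta_{2R}-\eta_R)v\big).\]
Let $|x|\le R/2$, $|t|\le CR^\beta$, and $\rho\ge R$. On the part of the support of $\eta_{2\rho}-\eta_\rho$ lying before time $t$, we have $v\le C\rho^{\beta'+1}$ and $\partial_tv\le C\rho^{1+\alpha/2}$. So \eqref{ker} gives $|D_x^jT_\rho|\le C\rho^{\beta'-j}$ and $|\partial_tT_\rho|\le C\rho^{\alpha/2}$. Summing over $\rho$ and using Lemma \ref{decr},
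\begin{equation}\label{gR}
-C\le\partial_tg_R\le-c,\qquad|D_x^2g_R|\le CR^{\beta''-2}.
\end{equation}

At free boundary points $\mu=0$, so for $|x|\le R/2$,
\[0\le g_R(x,\Gamma(x))=K*(\eta_Rv)(x,\Gamma(x))\le C\int_{B_{3R}}\frac{(R^{\beta-1}|\xi|)^{2-\eps}}{|\xi|^{n+1}}\,d\xi\le CR^{\beta'}.\]
Let $p_R:=\nabla g_R(0,0)$. Combining the last bound with \eqref{gR}, we find
\[|A(x)\Gamma(x)-p_R\cdot x|\le CR^{\beta''}\quad\text{in }B_{R/2},\qquad\text{for some }A(x)\in[c,C].\]
In particular $|p_R|\le CR^{\beta-1}\to0$ as $R\to0$. Since $|p_R-p_{2R}|=|\nabla T_R(0,0)|\le CR^{\beta'-1}$, it follows that $|p_R|\le CR^{\beta'-1}$. Thus $|\Gamma|\le CR^{\beta''}$ in $B_{R/2}$.

Finally, semiconcavity gives $\Gamma(x+\xi)\le\Gamma(x)+\nabla\Gamma(x)\cdot\xi+C|\xi|^2$. Taking $\xi$ opposite to $\nabla\Gamma(x)$, with $|\xi|=|x|$, gives the bound on the gradient.
\end{proof}

The proof of Theorem \ref{fb} is now complete.

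\section{Tame families and a Sard theorem}\label{s6}

A function on a cube of $\R^d$ is \emph{piecewise polynomial of type $(D,N)$} if the following holds. There are at most $N$ nonzero polynomials of degree at most $D$, called \emph{tests}. On each \emph{cell}, that is, each set where all the tests have prescribed signs in $\{+,-,0\}$, the function agrees with a polynomial of degree at most $D$.

We use four classical facts. Here $q$ is a polynomial of degree at most $D$, $I$ is a cube, and $C=C(d,D)$.
\begin{itemize}
\item[(F1)] There are at most $CN^d$ nonempty cells \cite{PR93}.
\item[(F2)] If $E\subset I$ has positive measure, then $\sup_I|q|\le C(|I|/|E|)^D\sup_E|q|$ \cite{BG73}.
\item[(F3)] If $q\not\equiv0$ and $I$ is divided into $M^d$ equal closed cubes, then $\{q=0\}$ meets at most $CM^{d-1}$ of them \cite{Won93}.
\item[(F4)] For every $s>0$, the set $q\big(\{x\in[-1,1]^d:|\nabla q(x)|\le s\}\big)$ can be covered by $C$ intervals of length $s$ \cite{Yom83,YC04}.
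\end{itemize}
By (F1), performing $N'$ further tests on each cell results in at most $N+CN^dN'$ tests. The exponent here does not depend on $D$.

\begin{defi}
Consider a family of measurable functions $F$ on a fixed cube, each of which comes with a parameter $r\in(0,\frac12]$. The family is \emph{tame} if:
\begin{itemize}
\item $|F|\le Cr^{-A}$ for some constants $C$ and $A$;
\item for all $k,\eps>0$ there is $D$ such that every $F$ satisfies $\|F-g\|_{L^1}\le Dr^k$ for some piecewise polynomial $g$ of type $(D,Dr^{-\eps})$.
\end{itemize}
\end{defi}

Since $\eps$ is arbitrary, raising the number of tests to a fixed power is harmless. In particular, by truncation, we may assume $|g|\le Cr^{-A}$. Functions are extended by zero outside their cube.

\begin{lem}\label{closure}
\begin{itemize}
\item[(a)] Let $F$ vanish outside a box, which may depend on $r$. Assume that inside the box, off the coordinate hyperplanes,
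\[|\partial^iF(x)|\le C_i\,r^{-A}\prod_l|x_l|^{-i_l}\]
for all multi-indices $i$, with $A$ independent of $i$. Then the family is tame.
\item[(b)] Sums, products, maxima, and minima of two tame families are tame. So is the composition with a fixed surjective linear map.
\item[(c)] Assume $|F|\le Cr^{-A}$, and that for every $k$ the family is within $C_kr^k$, in $L^1$, of a tame family. Then it is tame.
\end{itemize}
\end{lem}

\begin{proof}
For (a), discard the set where some $|x_l|\le r^{k+A}$. Cut the rest into boxes with sides comparable to $r^\eps|x_l|$, using $Cr^{-\eps}\log\frac1r$ hyperplanes. On each box use a Taylor polynomial of degree at least $(k+A)/\eps$. Parts (b) and (c) follow from the definition and (F1).
\end{proof}

The main point is that tameness is also preserved by integration. The integral of a piecewise polynomial is a sum of many algebraic functions, which may have a huge degree. We avoid this by approximating the roots of the tests by polynomials first.

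\begin{lem}\label{roots}
Let $D\ge1$, $k,\eps>0$, and consider the polynomials $p_a(s)=s^D+a_1s^{D-1}+\dots+a_D$, with $a$ in a fixed bounded subset of $\mathbb C^D$. There is $D'$ with the following property. For every $r\in(0,\frac12]$ there are complex-valued piecewise polynomials $s_1(a),\dots,s_D(a)$ of $(\operatorname{Re}a,\operatorname{Im}a)$, of type $(D',D'r^{-\eps})$, such that the coefficients of $p_a-\prod_l(s-s_l(a))$ are at most $D'r^k$.

In particular, every root of $p_a$ is within $Cr^{k/D}$ of some $s_l(a)$.
\end{lem}

\begin{proof}
We may assume that $r$ is small. We argue by induction on $D$, the case $D=1$ being trivial. After the substitution $s\mapsto s-a_1/D$, we may assume $a_1=0$. Let $\varrho:=\max_i|a_i|^{1/i}$. If $\varrho\le r^k$, take $s_l=0$. Otherwise, $C\log\frac1r$ tests determine the dyadic size of $\varrho$. After rescaling $s$ by that power of $2$, we may assume that $a$ lies in the compact set $\{a_1=0,\ 1\le\varrho\le2\}$. Scaling back increases the errors at most by a constant factor.

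Every polynomial in this compact set has at least two distinct roots. So it is a product of two coprime monic polynomials of lower degree. By the implicit function theorem, the factorization persists nearby, with coefficients that are holomorphic in $a$. Finitely many such neighborhoods cover the set.

Take a grid of mesh $r^\eps$. On each of its cubes that meets the set, replace the coefficients of the two factors by Taylor polynomials of degree at least $k/\eps$. Then apply the induction hypothesis to each factor. The total number of tests is at most $Cr^{-C_1\eps}$, where $C_1$ depends only on $D$. Since $\eps$ is arbitrary, the first statement follows. For the second one, evaluate at a root of $p_a$.
\end{proof}

\begin{prop}\label{integral}
If $F(x,s)$ is tame on $[0,1]^d\times[0,1]$, then $\int_0^1F(x,s)\,ds$ is tame on $[0,1]^d$.
\end{prop}

\begin{proof}
Fix $k$ and $\eps\le1$. Let $g$ be an approximation of $F$ of type $(D,N)$, with $N\le Dr^{-\eps}$, $|g|\le Cr^{-A}$, and error $Dr^k$. Let $p_1,\dots,p_N$ be its tests, normalized so that the largest coefficient of each has modulus $1$. Let $q_\sigma$ be the polynomial attached to the sign vector $\sigma$, with $q_\sigma=0$ if $\sigma$ does not occur. The exponents $A_1,A_2,k'$ below may depend on $D$.

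\medskip\noindent- \emph{Step 1.} We make two modifications, each of which changes $g$ by at most $Cr^k$ in $L^1$.

First, we set $q_\sigma=0$ on the cells of measure less than $r^{k+A}N^{-d-1}$. By (F2), all the $q_\sigma$ are then bounded by $Cr^{-A_1}$ on the whole cube.

Second, we replace each test $p_i$ by $\tilde p_i:=p_i+r^{A_2}s^{D+1}$, and we keep the same rule $\sigma\mapsto q_\sigma$. By (F2), the sign of $p_i$ changes only on a set of measure $Cr^{A_2/D}$. So it suffices to take $A_2$ large. Call $\tilde g$ the resulting function.

\medskip\noindent- \emph{Step 2.} After the substitution $s=r^{-A_2}s'$, each $\tilde p_i(x,\cdot)$ is a constant multiple of a monic polynomial in $s'$. Its coefficients are bounded polynomials in $x$. Apply Lemma \ref{roots} with a high enough accuracy, take real parts, and truncate to $[0,1]$.

Given any $k'$, we obtain $(D+1)N$ piecewise polynomials in $x$, of type $(D',D'r^{-\eps})$. Every root in $[0,1]$ of any $\tilde p_i(x,\cdot)$ is within $Cr^{k'}$ of one of them. Add the endpoints, and order these functions as
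\[0=s_0(x)\le s_1(x)\le\dots\le s_J(x)=1,\qquad J\le CN.\]
Let $\sigma_l(x)$ be the sign vector of the $\tilde p_i(x,\cdot)$ at the midpoint of $[s_l,s_{l+1}]$. This is their sign vector on the whole interval, except within $Cr^{k'}$ of its endpoints. Hence
\[I(x):=\sum_{l=0}^{J-1}\int_{s_l(x)}^{s_{l+1}(x)}q_{\sigma_l(x)}(x,s)\,ds\]
differs from $\int_0^1\tilde g\,ds$ by at most $CNr^{k'-A_1}$. This is at most $Cr^k$ if $k'$ is large.

\medskip\noindent- \emph{Step 3.} Consider a cell on which all the approximate roots are polynomials. Their order is decided by $CN^2$ further tests, and the vectors $\sigma_l$ by $CN^3$ more. Once these signs are fixed, $I$ is a sum of polynomials of bounded degree. So it has bounded degree, regardless of the number of terms. By (F1), the total number of tests is at most $Cr^{-C_2\eps}$, with $C_2$ depending only on $d$. Since $\eps$ is arbitrary, the proof is complete.
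\end{proof}

We can now prove the Sard theorem that we need.

\begin{prop}\label{sard}
Consider a tame family on $[-1,1]^n$ that is bounded in $C^{1,\alpha}$. Then, for every $k$, the values of $F$ at its critical points in $[-\frac12,\frac12]^n$ can be covered by $C_kr^{-1}$ intervals of length $r^k$.
\end{prop}

\begin{proof}
Let $k_1:=(k+1)/\alpha$, $k_2:=(n+2)(k_1+1)$, and $\rho:=r^{k_1}$. Take $g$ of type $(D,N)$, with $N\le Dr^{-1/n}$ and $\|F-g\|_{L^1}\le Dr^{k_2}$.

Let $x_1$ be a critical point, and let $I$ be the cube of side $\rho$ centered at $x_1$. Then $|F-F(x_1)|\le C\rho^{1+\alpha}$ in $I$. By (F3), with $M$ a large multiple of $N$, some subcube $I'\subset I$ of side $\rho'=\rho/M\ge cr\rho$ lies in a single cell. Let $q$ be the polynomial of that cell. Then
\[\frac1{|I'|}\int_{I'}|q-F(x_1)|\le C\rho^{1+\alpha}+Cr^{k_2}(\rho')^{-n}\le C\rho^{1+\alpha}.\]
All norms on polynomials of degree at most $D$ are equivalent. So, at the center of $I'$,
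\[|q-F(x_1)|\le C\rho^{1+\alpha}\le Cr^k,\qquad|\nabla q|\le C\rho^{1+\alpha}/\rho'\le Cr^k.\]
By (F4), $F(x_1)$ lies in one of $C$ intervals of length $r^k$ that depend only on $q$. By (F1), there are at most $CN^n\le Cr^{-1}$ possibilities for $q$.
\end{proof}

\section{Proof of the main result}\label{s7}

We will need the fundamental solution of $\partial_t+\M$. The Fourier--Laplace transform of $P_s$ is $e^{-s\sqrt{\lambda+|k|^2}}$, so this solution is
\[G(x,t)=\int_0^tP_s(x,t-s)\,ds\quad\text{for }t>0,\qquad G=0\quad\text{for }t\le0.\]
For $0\le s\le t\le1$ we have $s+\sqrt{t-s}\ge t$. Hence \eqref{ker} gives the first of the following bounds, valid for $0<t\le1$. The second one follows by differentiating under the integral sign:
\begin{equation}\label{G}
0\le G\le\frac C{(|x|+t)^n},\qquad|D_x^i\partial_t^lG|\le\frac{Ct^2}{|x|^{n+3+i+2l}}.
\end{equation}
Also, $G$ is smooth across $\{t=0\}$ for $x\ne0$.

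\begin{prop}\label{tame}
As $z_\circ$ varies in a compact subset of $\Sigma$ and $r$ varies in a small interval $(0,r_\circ)$, the functions
\[x\mapsto\Gamma\big(x_\circ+rx/\sqrt n\big)-\Gamma(x_\circ),\qquad x\in[-1,1]^n,\]
form a tame family.
\end{prop}

\begin{proof}
Translate $z_\circ$ to the origin. Fix $m\in\mathbb N$, and let $r$ be small depending on $m$. We will construct a tame family $\Gamma_m$ with $|\Gamma-\Gamma_m|\le Cr^{m/4}$ in $B_r$. The result then follows from Lemma \ref{closure}(c).

By Proposition \ref{quad}, there is $T$ such that
\begin{equation}\label{box}
|\Gamma|\le\tfrac12Tr^2\quad\text{and}\quad|\nabla\Gamma|\le Cr\qquad\text{in }B_{2r}.
\end{equation}
For $0\le j\le m$, let $\rho_j:=(2-\frac jm)r$ and $\mathcal D_j:=B_{\rho_j}\times[-Tr^2,Tr^2]$. For $j<m$, choose cutoffs, smooth at scale $r$, with
\[\eta_j\in C_c^\infty(B_{\rho_j}),\quad\eta_j=1\text{ in }B_{\rho_j-\frac r{4m}},\qquad\tilde\eta_j\in C_c^\infty(B_{\rho_j-\frac r{2m}}),\quad\tilde\eta_j=1\text{ in }B_{\rho_j-\frac{3r}{4m}}.\]
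Set $g_j:=g_{\eta_j}$ and $\psi_j:=\tilde\eta_j(x)\mathbf 1_{\{|t|\le Tr^2\}}$.

\medskip\noindent- \emph{Step 1. A fixed point formula.} Let $F_j:=(\partial_t+\M)(\eta_jv)$. It vanishes for $t\le-Tr^2$. By Lemma \ref{holder} it is bounded by $Cr^{-2}$, and by \eqref{trace} it equals $\mu-g_j$ on the support of $\psi_j$. Since $\eta_jv=G*F_j$, we obtain
\begin{equation}\label{fix}
v=e_j+G*\big(\psi_j(\mu-g_j)\big)\quad\text{in }\mathcal D_{j+1},\qquad e_j:=G*\big((1-\tilde\eta_j)F_j\big).
\end{equation}
The remainders $e_j$ and $g_j$ are smooth at the parabolic scale $r$:
\begin{equation}\label{smooth}
\|D_x^i\partial_t^le_j\|_{L^\infty(\mathcal D_{j+1})}+\|D_x^i\partial_t^lg_j\|_{L^\infty(\operatorname{supp}\psi_j)}\le C_{i,l}\,r^{-1-i-2l}.
\end{equation}
For $e_j$ this follows from \eqref{G}. For $g_j$ it follows from the boundary estimates for the heat equation, applied to the bounded function $V-P_y*(\eta_jv)$.

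\medskip\noindent- \emph{Step 2. The iteration.} Let $\eps_j:=r^{j/2}$ and $K_j(\xi,\tau):=K(\xi,\tau)\mathbf 1_{\{\tau\ge(\eps_jr)^4\}}$. Starting from $u_0:=0$, and in view of \eqref{mu} and \eqref{fix}, define
\begin{equation}\label{iter}
\mu_j:=\big(g_j-K_j*(\eta_ju_j)\big)_+,\qquad u_{j+1}:=\Big(e_j+G*\big(\psi_j(\mu_j-g_j)\big)-\eps_{j+1}\Big)_+.
\end{equation}
Here $\mu_j$ is defined on $\operatorname{supp}\psi_j$, and $u_j$ is defined on $\mathcal D_j$ and extended by zero. We claim that
\begin{equation}\label{claim}
(v-\eps_j)_+\le u_j\le v\qquad\text{in }\mathcal D_j.
\end{equation}
This is clear for $j=0$. Assume it for some $j<m$. By \eqref{fix}, it suffices to prove
\begin{equation}\label{goal}
0\le G*\big(\psi_j(\mu_j-\mu)\big)\le\eps_{j+1}\qquad\text{in }\mathcal D_{j+1}.
\end{equation}

By \eqref{mu} and \eqref{claim}, we have $\mu\le\mu_j\le\hat\mu_+$, where
\[\hat\mu:=g_j-K_j*\big(\eta_j(v-\eps_j)_+\big).\]
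This gives the lower bound in \eqref{goal}. For the upper bound, write $\sigma:=\Gamma(x)-t$ and $\sigma_0:=(\eps_jr)^{1/2}$.

Suppose first that $\sigma>0$. If $\tau>0$ and $(\eta_jv)(x-\xi,t-\tau)>0$, then $|\xi|\ge\sigma/(Cr)$, by \eqref{box}. Also $(\eta_jv)(x-\xi,t-\tau)\le C|\xi|^{3/2}$, by \eqref{flat}. Therefore
\begin{equation}\label{deep}
\hat\mu-\mu\le\eps_j\int_{|\xi|\ge\sigma/(Cr)}K+C\int_{\tau\le(\eps_jr)^4}|\xi|^{3/2}K\le\frac{C\eps_jr}\sigma+C\eps_jr\le\frac{C\sigma_0^2}\sigma.
\end{equation}
The factor $r$ in this bound is the slope of the free boundary. It is the source of the gain.

Next we treat $\sigma\le\sigma_0$. Let $\eps':=\frac1{2m+4}$ and $\sigma_1:=\sigma_0^{1-\eps'}$. By \eqref{deep}, and by \eqref{flat} with exponent $\eps'$, we have $\hat\mu\le C\sigma_1$ when $\sigma=\sigma_0$. By Lemma \ref{decr} and the monotonicity of $v$, the function $\hat\mu$ decreases in time at rate at least $c$. Hence $\hat\mu_+\le C\sigma_1\mathbf 1_{\{|\sigma|\le C\sigma_1\}}$ for $\sigma\le\sigma_0$. Together with \eqref{deep}, this shows that
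\begin{equation}\label{layer}
0\le\mu_j-\mu\le\frac{C\sigma_1^2}{\sigma_1+|\Gamma(x)-t|}\qquad\text{on }\operatorname{supp}\psi_j.
\end{equation}

We integrate \eqref{layer} against $G$, along the translates of the graph of $\Gamma$. Fix $(x,t)\in\mathcal D_{j+1}$ and $\sigma\in\R$, and let $a:=t-\Gamma(x)+\sigma$. By \eqref{G} and \eqref{box}, for $|\sigma|\le2Tr^2$,
\[\int_{B_{2r}}G\big(x-x',\,t-\Gamma(x')+\sigma\big)\,dx'\le C\int_{B_1}\frac{d\xi}{(|\xi|+|a|)^n}\le C\big(1+\big|\log|a|\big|\big).\]
Thus
\[G*\big(\psi_j(\mu_j-\mu)\big)\le C\sigma_1^2\log^2\frac1{\sigma_1}\le C\eps_j\,r^{3/4}\log^2\frac1r,\]
because $\sigma_1^2=(\eps_jr)^{1-\eps'}$ and $(\eps_jr)^{-\eps'}\le r^{-1/4}$. For small $r$ this proves \eqref{goal}, and hence \eqref{claim}.

\medskip\noindent- \emph{Step 3. The iterates are tame.} Divide all space variables by $r$ and all time variables by $r^2$, so that they range in fixed cubes. We show by induction that $\eta_ju_j$ and $\psi_j\mu_j$ are tame.

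By \eqref{smooth} and Lemma \ref{closure}(a), the cutoffs and the functions $\psi_jg_j$ and $\eta_{j+1}e_j$ are tame.

Any composition of the operators $\xi_i\partial_{\xi_i}$, $\tau\partial_\tau$, and $s\partial_s$, applied to $K(\xi,\tau)$ or to $P_s(\xi,\tau)$ with $s\le1$, is bounded by $C\tau^{-(n+3)/2}$. So Lemma \ref{closure}(a) applies to these kernels once they are cut off at $\tau\ge r^A$, for any fixed $A$. By Lemma \ref{closure}(b) and Proposition \ref{integral}, convolution with $K_j$ preserves tameness. The same holds for
\[G*\Phi(x,t)=\iiint P_s(\xi,\tau)\,\Phi(x-\xi,t-\tau-s)\,d\xi\,d\tau\,ds.\]
Indeed, $\iint P_s(\xi,\tau)\,d\xi\,ds=C\tau^{-1/2}$. So the region $\{\tau\le r^A\}$ contributes at most $Cr^{A/2}\|\Phi\|_{L^\infty}$, and Lemma \ref{closure}(c) applies.

The remaining operations in \eqref{iter} are sums, products, and positive parts. This completes the induction.

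\medskip\noindent- \emph{Step 4. Recovering the free boundary.} For $x\in B_r$, set
\[\Gamma_m(x):=-Tr^2+\int_{-Tr^2}^{Tr^2}\min\big\{1,\ r^{-m/4}\mu_{m-1}(x,t)\big\}\,dt.\]
This family is tame, by Step 3 and Proposition \ref{integral}. If we replace $\mu_{m-1}$ by $\mu$, we obtain $\Gamma(x)$ up to an error $Cr^{m/4}$, by \eqref{nondeg}. Moreover, \eqref{layer} with $j=m-1$ gives $\int|\mu_{m-1}-\mu|\,dt\le r^{m/2}$. Hence $|\Gamma-\Gamma_m|\le Cr^{m/4}$ in $B_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{fb}, the set $\Sigma\cap\mathcal K$ is compact. It is covered by finitely many neighborhoods, in each of which it consists of points $(x,\Gamma(x))$ with $\nabla\Gamma(x)=0$. It suffices to consider one of them.

For small $r$, we cover the projection of $\Sigma\cap\mathcal K$ on $\R^n$ by $Cr^{-n}$ cubes $x_\circ+\frac r{\sqrt n}[-\frac12,\frac12]^n$ centered at points of that projection. Fix $k$. By Propositions \ref{tame} and \ref{sard}, the singular times coming from each cube are covered by $C_kr^{-1}$ intervals of length $r^k$. Taking $h=r^k$, all singular times are covered by $C_kh^{-(n+1)/k}$ intervals of length $h$. Since $k$ is arbitrary, the first statement follows.

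Exhausting $\Q_1$ by compact sets, we see that the set of all singular times has Hausdorff dimension zero. At any other time $t$, we have $\nabla\Gamma\ne0$ on $\{\Gamma=t\}$. By the implicit function theorem, the boundary of $\{U(\cdot,0,t)>\varphi\}$ is then locally a $C^{1,\alpha}$ hypersurface.
\end{proof}

\end{document}
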